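\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\ul}{\underline}
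\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\title[Stable birational classification]{The stable birational classification of multinorm one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the multinorm one tori of two finite \'etale algebras are stably birational. For an arbitrary Galois group, we show that the problem splits into one problem for each prime, and we solve it at every odd prime by a criterion on point stabilizers. This gives a complete classification in three cases: the greatest common divisor of the degrees of the factors is odd; the torus is retract rational; the $2$-Sylow subgroups are cyclic or dihedral.
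\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. Two $k$-varieties $V$ and $V'$ are \emph{stably birational}, written $V\sim V'$, if they become birational after each is multiplied by a suitable projective space. Thus $V$ is stably rational exactly when it is stably birational to a point.

A non-zero finite \'etale $k$-algebra $\bK=\prod_i K_i$ has a \emph{multinorm one torus}
\[
T_{\bK/k}:=\Ker(\N_{\bK/k}\colon \Res_{\bK/k}\G_m\to\G_m).
\]
Let $d_k(\bK)$ be the greatest common divisor of the degrees $[K_i:k]$. Hasegawa, Kanai and Oki proved that $T_{\bK/k}$ is stably rational if $d_k(\bK)=1$. They also decided its stable rationality when the Galois group has cyclic Sylow subgroups or is dihedral (\cite[Theorems 1.1, 1.5, 1.7]{HKO2}), and when it is nilpotent (\cite{HKO1}). These results extend those of Endo--Miyata (\cite{EM}) and Endo (\cite{End}) for fields.

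Here we allow an arbitrary Galois group, and we replace the point by a second multinorm one torus. So we also compare the tori that are not retract rational with each other. For general tori, the stable birational classification was carried out in dimensions $3$ and $4$ by Hoshi and Yamasaki (\cite{HY}).

Throughout, $\bK$ and $\bK'$ are split by a finite Galois extension $L/k$ with group $G$, and
\[
X:=\Hom_{k\text{-alg}}(\bK,L),\qquad X':=\Hom_{k\text{-alg}}(\bK',L).
\]
For each prime $p$, fix a $p$-Sylow subgroup $G_p$, with fixed field $L^{(p)}$. For a subgroup $Q$ of $G$, let $\cM_X(Q)$ be the set of maximal elements among the stabilizers $Q_x$, $x\in X$.

\begin{dfn}\label{dfn:match}
Let $Q$ be a $p$-subgroup of $G$, with $p$ odd. We say that $X$ and $X'$ are \emph{matched at $Q$} if there is an $N_G(Q)$-equivariant bijection $\cM_X(Q)\to\cM_{X'}(Q)$, $H\mapsto H'$, with the following properties.
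\begin{itemize}
\item[(M1)] $H_1\cap H_2=H_1'\cap H_2'$ whenever $H_1\neq H_2$.
\item[(M2)] If $H\neq H'$, then $N_Q(H)/H$ and $N_Q(H')/H'$ are cyclic, and every element of $N_G(Q)\cap N_G(H)$ of order prime to $p$ acts on each of them as $\pm1$.
\item[(M3)] If $\#\cM_X(Q)\geq2$, the two signs in (M2) agree.
\end{itemize}
\end{dfn}

Put $\bK_{(2)}:=\bK\times\prod_\ell L^{(\ell)}$, where $\ell$ runs over the odd prime divisors of $\#G$. Then $d_k(\bK_{(2)})$ is the $2$-part of $d_k(\bK)$.

\begin{thm}\label{mth1}
We have $T_{\bK/k}\sim T_{\bK'/k}$ if and only if
\begin{itemize}
\item[(i)] $X$ and $X'$ are matched at every $p$-subgroup of $G$, for every odd prime $p$; and
\item[(ii)] $T_{\bK_{(2)}/k}\sim T_{\bK'_{(2)}/k}$.
\end{itemize}
Condition \textup{(ii)} is automatic if $d_k(\bK)$ and $d_k(\bK')$ are odd.
\end{thm}

The next theorem decides (ii) in further cases. If $G_2$ is dihedral, write $G_2=\langle\sigma,\tau\mid\sigma^{2^n}=\tau^2=(\sigma\tau)^2=1\rangle$ with $n\geq1$. Let $\Gamma_m\subset\langle\sigma\rangle$ be the subgroup of order $2^m$, and put $A_m:=\langle\Gamma_m,\tau\rangle$ and $B_m:=\langle\Gamma_m,\sigma\tau\rangle$. If $G_2$ fixes no point of $X$, the \emph{type} of $X$ is the triple $(i;u,v)$ of the largest indices for which $\Gamma_i$, $A_u$ and $B_v$ have fixed points in $X$. An index that does not exist is set to $-1$.

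\begin{thm}\label{mth2}
\textup{(a)} Assume that $T_{\bK/k}$ is retract rational over $L^{(2)}$. This is the case if $d_k(\bK)$ is odd or $G_2$ is cyclic. Then \textup{(ii)} holds if and only if $T_{\bK'/k}$ is retract rational over $L^{(2)}$.

\textup{(b)} Assume that $G_2$ is dihedral and that neither torus is retract rational over $L^{(2)}$. Then \textup{(ii)} holds if and only if the types of $X$ and $X'$ are joined by a possibly empty chain of the following moves and their mirror images under $u\leftrightarrow v$:
\begin{itemize}
\item[(D1)] $(i;-1,-1)\leftrightarrow(i+1;i,i)$ for $0\leq i\leq n-1$;
\item[(D2)] $(i;-1,i)\leftrightarrow(i+1;i,i+1)$ for $0\leq i\leq n-2$;
\item[(D3)] $(n;u,-1)\leftrightarrow(n-1;u,n-1)$ for $0\leq u\leq n-2$.
\end{itemize}
\end{thm}

Retract rationality over $L^{(p)}$ is an explicit condition, recalled in Proposition \ref{prop:hko}. For odd $p$, it says that $\cM_X(G_p)=\{H_p\}$ with $G_p/H_p$ cyclic. We write $H'_p$ for the corresponding subgroup for $X'$.

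\begin{cor}\label{cor:ret}
Assume that $T_{\bK/k}$ and $T_{\bK'/k}$ are retract rational. They are stably birational if and only if, for each odd prime $p$, either $H_p=H'_p$, or $N_G(G_p)$ acts through $\{\pm1\}$ on both $G_p/H_p$ and $G_p/H'_p$.
\end{cor}

The stable rationality problem treated in \cite{HKO1} and \cite{HKO2} is the special case $\bK'=k$ of this corollary. The tori in the next example lie outside its scope.

\begin{ex}
(i) Let $G=C_p^2$ with $p$ odd, and let $\bK$ be a product of $r\geq2$ distinct subfields of $L$ of degree $p$. Then $T_{\bK/k}$ is not retract rational. Its stable birational class determines $r$, and does not depend on which subfields are chosen.

(ii) Let $G=\F_{25}\rtimes\mu_3$. The group $\mu_3$ has two free orbits on the six $\F_5$-lines of $\F_{25}$. They give two non-isomorphic fields of degree $15$, whose norm one tori are stably birational and not retract rational.
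\end{ex}

\begin{rem}
We do not decide condition (ii) for an arbitrary $2$-Sylow subgroup. The moves (D1)--(D3) show that the answer cannot have the form of Definition \ref{dfn:match}.
\end{rem}

The proof attaches to $X$ the cohomological Mackey functor $H\mapsto H^1(H,X_*(T_{\bK/k}))$, whose third syzygy is dual to the flabby class. Its Ext groups on sections $C_p^2$ force the matching. Conversely, a matching presents $X$ and $X'$, $p$-locally, as cyclic covers of one set. We show that the two resulting extension classes are isomorphic by comparing both with a general point of the line through them. Burnside ring congruences and a theorem of Oliver then give an integral statement.

The functorial treatment of permutation lattices is due to Yoshida (\cite{Yos}). It was recently applied to stably permutation lattices in \cite{KT}, and Ext groups of these functors were studied in \cite{Bou}. The use of induction theory for stably permutation lattices goes back to Dress (\cite{Dre}). Our construction with cyclic covers extends the familiar description of a multinorm equation with one cyclic factor by cyclic algebras, as in \cite{BLP}.

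\begin{oftp}
Sections \ref{sect:lat} and \ref{sect:mack} collect facts on lattices and Mackey functors. Section \ref{sect:sec} computes invariants of sections of order $p^2$, and Section \ref{sect:nec} derives the matching from them. Section \ref{sect:cov} contains the comparison of cyclic covers. Theorem \ref{mth1} is proved in Section \ref{sect:pf1}, and Theorem \ref{mth2} and Corollary \ref{cor:ret} in Section \ref{sect:pf2}.
\end{oftp}

\begin{nota}
Let $D$ be a finite group.
\begin{itemize}
\item $D$ is \emph{$p$-hypoelementary} if it has a normal $p$-Sylow subgroup with cyclic quotient. It is \emph{hyperelementary} if it has a cyclic normal subgroup of prime power index. It is \emph{$p$-nilpotent} if it has a normal $p$-complement.
\item $O^p(D)$ is the smallest normal subgroup of $p$-power index. A \emph{$p'$-element} is an element of order prime to $p$.
\item For a $D$-lattice $V$, its dual is $V^\circ$, and $\Sha^2_\omega(D,V)$ consists of the classes in $H^2(D,V)$ that vanish on all cyclic subgroups.
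\item For a $p'$-element $s$ acting on a finite abelian $p$-group $W$, we write $\tr(s\mid W)$ for the sum of the Brauer characters at $s$ of the composition factors.
\end{itemize}
\end{nota}

\section{Basic facts on lattices and tori}\label{sect:lat}

We use the terminology of \cite[Section 2]{HKO2}. Let $a(G)$ and $a_p(G)$ be the Grothendieck rings, with respect to direct sums, of $G$-lattices and of $\Z_p[G]$-lattices. By the Krull--Schmidt theorem, $a_p(G)$ is a free abelian group. Let $\sB(G)$ be the Burnside ring, and $b(G)$ its image in $a(G)$. We write $[Z]$ both for a $G$-set and for its permutation lattice. The \emph{mark} of $[Z]$ at a subgroup $D$ is $\#Z^D$.

Every lattice $V$ has a coflabby resolution $0\to C\to R\to V\to0$. Put $\rho(V):=[R]-[C]$. This is well defined, because an extension of an invertible lattice by a coflabby one splits. If $0\to R'\to V'\to V\to0$ is exact and $R'$ is invertible, then
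\begin{equation}\label{eq:rho}
\rho(V')=\rho(V)+[R'].
\end{equation}
Indeed, if $R\to V'$ has coflabby kernel $C$, then $R\to V$ has kernel $C\oplus R'$. The same holds over $\Z_p$ and its finite unramified extensions. The class $\rho$ commutes with restriction, inflation and these extensions of scalars.

A conjugation-invariant function $\phi$ from the subgroups of $G$ to $\Z$ satisfies the \emph{$q$-congruences}, for a prime $q$, if
\[
\sum_{gD\in D_1/D}\phi(\langle g\rangle D)\equiv0\pmod{(D_1:D)}
\]
whenever $D$ is normal in $D_1\subset G$ and $D_1/D$ is a $q$-group.

\begin{prop}[{Dress, Conlon; see \cite[\S1.3]{tD}, \cite[\S\S80, 81]{CR}}]\label{prop:dc}\leavevmode
\begin{itemize}
\item[(i)] A function $\phi$ satisfies the $q$-congruences if and only if it is the mark function of an element of $\sB(G)\otimes\Z_{(q)}$.
\item[(ii)] An element of $\sB(G)$ vanishes in $a_p(G)$ if and only if its marks at all $p$-hypoelementary subgroups vanish.
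\item[(iii)] An element of $a_p(G)$ vanishes if its restrictions to all $p$-hypoelementary subgroups vanish.
\end{itemize}
\end{prop}

We shall use (i) as follows. Let $\phi$ be defined on some of the subgroups. Suppose that, for each $q$, it has an extension satisfying the $q$-congruences. Then some element of $\sB(G)$ has marks $\phi$ at those subgroups. Indeed, the integers $m$ such that $m\phi$ is realized form an ideal contained in no $q\Z$.

\begin{prop}[{Roiter \cite[(31.28)]{CR}, Oliver \cite[Lemma 1, Theorem 5]{Oli}; see also \cite[\S4]{KT}}]\label{prop:ro}
Let $\Omega\supset\Z[G]$ be a maximal order of $\Q[G]$.
\begin{itemize}
\item[(i)] If two $G$-lattices $V$ and $V'$ are isomorphic over every $\Z_p$, then $V\oplus\Z[G]\cong V'\oplus\mathfrak A$ for a projective ideal $\mathfrak A$ of $\Z[G]$.
\item[(ii)] For a projective ideal $\mathfrak A$, the following are equivalent: $[\mathfrak A]=[\Z[G]]$ in $a(G)$; the class of $\Omega\otimes_{\Z[G]}\mathfrak A$ in the class group of $\Omega$ is trivial; $\mathfrak A\oplus R\cong\Z[G]\oplus R$ for a permutation lattice $R$.
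\end{itemize}
\end{prop}

\begin{lem}\label{lem:glob}
Suppose that $\delta\in a(G)$ vanishes in $a_\ell(G)$ for all primes $\ell$. Then $\delta=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\delta$ restricts to $0$ on all hyperelementary subgroups;
\item[(ii)] $G$ is a $p$-group with $p$ odd, and $\delta$ vanishes in $K_0(\Z[1/p][G])$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{prop:ro} (i), we have $\delta=[\mathfrak A]-[\Z[G]]$.

(i): Solomon's induction theorem gives an integral combination $\omega$ of sets $G/D$, with $D$ hyperelementary, whose character is $1$. Then $\omega\delta=0$. The ring $G_0(\Z[G])$ acts on $K_0(\Z[G])$ by tensor product, and the kernel of $G_0(\Z[G])\to G_0(\Q[G])$ has square zero (Swan; see \cite[\S39]{CR}). Hence $\delta=(1-\omega)^2\delta=0$.

(ii): The simple factors of $\Q[G]$ are matrix algebras over fields $\Q(\zeta_{p^m})$, in which the prime above $p$ is principal. So the class group of $\Omega$ injects into $K_0(\Omega[1/p])=K_0(\Z[1/p][G])$. Now apply Proposition \ref{prop:ro} (ii).
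\end{proof}

\begin{prop}\label{prop:sb}
Two $k$-tori $T$ and $T'$ split by $L$ are stably birational if and only if $\rho(X_*(T))-\rho(X_*(T'))\in b(G)$.
\end{prop}

\begin{proof}
Let $C$ and $C'$ be the kernels of coflabby resolutions of the two cocharacter lattices. By \cite[Chapter 2]{Vos} or \cite{CTS1}, we have $T\sim T'$ if and only if
\begin{equation}\label{eq:sim}
C\oplus R\cong C'\oplus R'\quad\text{for some permutation lattices }R,\ R'.
\end{equation}
It remains to deduce \eqref{eq:sim} from an equality $[C\oplus R]=[C'\oplus R']$ in $a(G)$. In that case $C\oplus R\oplus\Z[G]\cong C'\oplus R'\oplus\mathfrak A$ with $[\mathfrak A]=[\Z[G]]$, and Proposition \ref{prop:ro} (ii) applies.
\end{proof}

\section{Multinorm one tori and their Mackey functors}\label{sect:mack}

By a \emph{functor} we mean a finitely generated cohomological Mackey functor for $G$. Equivalently, it is a finitely generated module over $\End_G(\bigoplus_H\Z[G/H])$. A lattice $V$ gives the functor $\ul V\colon H\mapsto V^H$. The assignment $V\mapsto\ul V$ is fully faithful, and it identifies the invertible lattices with the projective functors (\cite{Yos}, \cite[\S16]{TW}).

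Let $M$ be a functor with $M(\{1\})=0$. Choose an exact sequence
\begin{equation}\label{eq:res}
0\to\ul C\to\ul{R_2}\to\ul{R_1}\to\ul{R_0}\to M\to0
\end{equation}
with permutation lattices $R_j$. Then $R_1\to R_0$ is surjective, say with kernel $I$. We have $M=H^1(-,I)$, and $0\to C\to R_2\to I\to0$ is a coflabby resolution. Put
\[
e(M):=[R_0]-[R_1]+[R_2]-[C]\in a(G).
\]
By Schanuel's lemma, $e(M)$ depends only on $M$, and it is additive on direct sums. We have $\pd M\leq3$ if and only if $C$ is invertible. By the horseshoe lemma, an exact sequence $0\to M'\to M\to M''\to0$ satisfies
\begin{equation}\label{eq:add}
e(M)=e(M')+e(M'')\quad\text{if }\pd M''\leq3.
\end{equation}
The same holds over $\Z_p$.

For a subgroup $Q$, put $\cE^j_Q(M):=\Ext^j(M|_Q,\ul\Z)$. The group $N_G(Q)$ acts on it. Dualizing a projective resolution gives
\begin{equation}\label{eq:ext}
\cE^2_Q(M)=0,\quad\cE^3_Q(M)=H^1(Q,I^\circ),\quad\cE^4_Q(M)=H^1(Q,C^\circ)=\Sha^2_\omega(Q,I^\circ).
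\end{equation}
The last equality is \cite[Proposition 9.5]{CTS2}. For $j\geq4$ we have $\cE^j_Q(M)=\Ext^{j-3}(\ul C|_Q,\ul\Z)$. This $N_G(Q)$-module is unchanged when a permutation lattice is added to $C$.

For a non-empty finite $G$-set $X$, let $I_X$ be the kernel of the augmentation $\varepsilon\colon\Z[X]\to\Z$. It is the cocharacter lattice of the corresponding multinorm one torus. Let $M_X$ be the cokernel of $\ul{\Z[X]}\to\ul\Z$. Then
\[
M_X(H)=\Z/d_H(X),
\]
where $d_H(X)$ is the greatest common divisor of the lengths of the $H$-orbits. The restriction maps are the natural surjections. By \eqref{eq:ext}, $\cE^3_Q(M_X)$ is the group of characters of $Q$ that are trivial on all stabilizers $Q_x$.

Let $\cF_p(X)$ be the set of $p$-subgroups with a fixed point in $X$. If $Q$ is a $p$-Sylow subgroup of $H$, then the $p$-part of $d_H(X)$ is $d_Q(X)$. This is the least index in $Q$ of a member of $\cF_p(X)$. So the $p$-primary part $M_{X,p}$ depends only on $\cF_p(X)$. Put $e(X):=e(M_X)$ and $e_p(X):=e(M_{X,p})$. By Proposition \ref{prop:sb},
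\begin{equation}\label{eq:crit}
e(X)=\sum_pe_p(X),\qquad T_{\bK/k}\sim T_{\bK'/k}\iff e(X)-e(X')\in b(G).
\end{equation}
We record three more consequences.
\begin{itemize}
\item The functor attached to $\bK_{(2)}$ is $M_{X,2}$. Thus condition (ii) of Theorem \ref{mth1} says that $e_2(X)-e_2(X')\in b(G)$.
\item The class $e_p(X)$ vanishes over $\Z[1/p]$, where its resolution splits. In particular, it vanishes in $a_\ell(G)$ for $\ell\neq p$.
\item If $D$ is $p$-nilpotent with $p$-Sylow subgroup $Q$, then $e_p(X)|_D$ is the inflation of $e(X)|_Q$ along the retraction $D\to Q$. Indeed, $X$ and the inflation of $X|_Q$ have the same $\cF_p$.
\end{itemize}

\begin{prop}[{\cite[Theorems 5.10, 7.15]{HKO1}}]\label{prop:hko}
Let $Q$ be a $p$-subgroup of $G$, and $Q_0$ the intersection of the members of $\cM_X(Q)$. Over $L^Q$, the torus $T_{\bK/k}$ is retract rational if and only if it is stably rational. This happens if and only if
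\begin{itemize}
\item $\cM_X(Q)=\{Q_0\}$ and $Q/Q_0$ is cyclic; or
\item $p=2$, and $Q/Q_0$ is isomorphic to a dihedral group of order $\geq4$ in such a way that $\cM_X(Q)$ corresponds to the set of all subgroups generated by one reflection.
\end{itemize}
\end{prop}

For a character $\lambda$ with values in $\{\pm1\}$, let $\Delta_\lambda$ be the set $\{\pm1\}$ with the action given by $\lambda$.

\begin{lem}\label{lem:cyc}
Let $p$ be odd, and $D=Q\rtimes D_0$ a group with normal $p$-Sylow subgroup $Q$. Let $H\subset Q$ be normal in $D$, with $Z:=Q/H$ cyclic. Suppose that $D$ acts on the group $Z$ through $\lambda\colon D/Q\to\Z_p^\times$. Regard $Z$ as the $D$-set $D/HD_0$.
\begin{itemize}
\item[(i)] There is an exact sequence
\begin{equation}\label{eq:circ}
0\to\Z_p(\lambda)\to\Z_p[Z](\lambda)\to\Z_p[Z]\to\Z_p\to0
\end{equation}
whose class in $H^2(Q,\Z_p)=\Hom(Q,\Q_p/\Z_p)$ has kernel $H$. In $a_p(D)$ we have $e(Z)=(1-[\Z_p(\lambda)])(1-[Z])$.
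\item[(ii)] If $\lambda^2=1$, then $e(Z)\in a(D)$ is the image of $\eta(Z):=(2-[\Delta_\lambda])(1-[Z])\in\sB(D)$. The mark of $\eta(Z)$ at $D_1$ is $2$ if $\lambda|_{D_1}\neq1$ and $D_1\cap Q\not\subset H$, and is $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(i): Let $g$ generate $Z$, and let $\xi$ be the $\lambda$-component of $g-1$ under $D_0$. It is congruent to $g-1$ modulo $(g-1)^2$, hence is a unit multiple of $g-1$. Take multiplication by $\xi$ as the middle map. All terms of \eqref{eq:circ} are invertible, which gives the formula.

(ii): The group $D$ acts on a regular polygon with vertex set $Z$. Since $\#Z$ is odd, the oriented edges form the $D$-set $Z\times\Delta_\lambda$. The boundary map $\Z[Z\times\Delta_\lambda]\to I_Z$ is surjective, with kernel $C=(\Z[Z]\oplus\Z[\Delta_\lambda])/\Z$. As $\#Z$ and $2$ are coprime, $C\oplus\Z\cong\Z[Z]\oplus\Z[\Delta_\lambda]$. This gives $e(Z)$. The marks follow because a reflection fixes exactly one vertex.
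\end{proof}

\section{Sections of order $p^2$}\label{sect:sec}

In this section and the next, we assume $T_{\bK/k}\sim T_{\bK'/k}$. We write $d_H:=d_H(X)$ and $d'_H:=d_H(X')$.

By a \emph{section} we mean a quotient $V=E/U\cong C_p^2$ of a $p$-subgroup $E$ of $G$. Its \emph{lines} are the $p+1$ subgroups $A$ strictly between $U$ and $E$. Taking $U$-invariants in a resolution \eqref{eq:res} of $M_X$, and replacing the target $\Z$ of $\varepsilon$ by $d_U\Z$, we get a resolution of the functor
\[
M\colon H/U\mapsto\Z/(d_H/d_U),
\]
with left term $C^U$. By \eqref{eq:sim}, the group $\Sha^2_\omega(V,C^U)$ is the same for $X$ and $X'$. So are the groups $\cE^j_V(M)$ for $j\geq4$, together with the action of $N_G(E)\cap N_G(U)$.

Call the section \emph{steep} for $X$ if $d_E>d_A$ for every line $A$.

\begin{lem}\label{lem:steep}
For any prime $p$, a section is steep for $X$ if and only if it is steep for $X'$.
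\end{lem}

\begin{proof}
The sequence $0\to M\to H^2(-,C^U)\to H^2(-,R_2^U)$ is exact, and $\Sha^2_\omega$ vanishes on permutation lattices. Hence $\Sha^2_\omega(V,C^U)$ is the kernel of $M(V)\to\bigoplus_AM(A/U)$. This kernel is non-zero exactly for steep sections.
\end{proof}

The ratio $d_E/d_U$ is $1$, $p$ or $p^2$. If it is $p^2$, call the section \emph{free}. If it is $p$, say that the section has \emph{shape} $S$, where $S$ is the set of lines with $d_A=d_U$. In that case write $M_S$ for $M$. Call the section \emph{full} if $\#S=p+1$. Call it \emph{trivial} if $d_E=d_U$ or $\#S=1$. Thus steep means free or full.

\begin{prop}\label{prop:sec}
Let $p$ be odd.
\begin{itemize}
\item[(i)] A section is free (resp.\ full, trivial) for $X$ if and only if it is so for $X'$.
\item[(ii)] Suppose that it has non-empty shapes $S$ and $S'$ for $X$ and $X'$. Then each $p'$-element $s$ normalizing $E$ and $U$ has equally many fixed points in $S$ and in $S'$. In particular, $\#S=\#S'$.
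\end{itemize}
\end{prop}

\begin{proof}
Write $\cE^j=\cE^j_V$. A trivial section has $M=0$ or $M=M_{E/A}$. So $\pd M\leq3$, and $\cE^j(M)=0$ for $j\geq4$. A free section has $\cE^4(M)=H^3(V,\Z)$, of order $p$.

For $M_\emptyset$ we can take $I=\Ker(\Z[V]\to\F_p)$, so that $I^\circ/\Z[V]\cong\F_p$. By \eqref{eq:ext}, the group $\cE^3(M_\emptyset)=H^1(V,\F_p)$ has order $p^2$. Since $p$ is odd, $\cE^4(M_\emptyset)=\Sha^2_\omega(V,\F_p)=\bigwedge^2H^1(V,\F_p)$ has order $p$.

Let $\Sigma_A:=\Ker(M_\emptyset\to M_{\{A\}})$. We have $\#\cE^3(M_{\{A\}})=p$ and $\pd M_{\{A\}}\leq3$. Hence $\cE^3(\Sigma_A)\neq0$, and $\cE^j(M_\emptyset)\to\cE^j(\Sigma_A)$ is bijective for $j\geq4$. For $S\neq\emptyset$, the exact sequence
\[
0\to\bigoplus_{A\in S}\Sigma_A\to M_\emptyset\to M_S\to0
\]
therefore gives
\[
\#\cE^4(M_S)\geq p^{\#S-2},\qquad\cE^5(M_S)\cong\cE^4(M_\emptyset)\otimes(\F_p^S/\F_p).
\]
The isomorphism is $s$-equivariant, so taking $\tr(s\mid-)$ proves (ii).

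These computations show that a section is trivial exactly when $\cE^4=\cE^5=0$. Among steep sections, the free ones have $\#\cE^4=p$, while the full ones have $\#\cE^4\geq p^{p-1}>p$. Together with Lemma \ref{lem:steep}, this proves (i).
\end{proof}

\section{Construction of the matching}\label{sect:nec}

Fix an odd prime $p$ and a $p$-subgroup $Q$ of $G$. Let $\cF$ and $\cF'$ be the sets of subgroups of $Q$ with a fixed point in $X$ and in $X'$. Their maximal members form $\cM:=\cM_X(Q)$ and $\cM':=\cM_{X'}(Q)$. All lemmas below remain true with $X$ and $X'$ interchanged.

Let $A\in\cF\cup\cF'$. Over $L^A$ one of the two tori is quasi-trivial, so the other is stably rational. By Proposition \ref{prop:hko}, there is a largest subgroup $A^\flat$ of $A$ lying in $\cF\cap\cF'$. It is normalized by $N_G(A)$, and $A/A^\flat$ is cyclic. If $A\in\cF$, then $d'_A=(A:A^\flat)$.

\begin{lem}\label{lem:A}
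If $U\in\cF\setminus\cF'$, then every section $E/U$ of $Q$ is trivial.
\end{lem}

\begin{proof}
Let $U_1$ be the subgroup of index $p$ in $U$ that contains $U^\flat$. It is normal in $E$, and $d'_U=p\,d'_{U_1}$. We claim that a line $A$ of $E/U$ satisfies $d'_A=d'_U$ if and only if $A/U_1$ is not cyclic.

Suppose $d'_A=d'_U$. Take $K\subset A$ in $\cF'$ of index $(U:U^\flat)$. Since $K\cap U\subset U^\flat$, we get $K\cap U=U^\flat$ and $KU=A$. So $KU_1/U_1$ is a complement to $U/U_1$. Conversely, suppose that $A/U_1\cong C_p^2$ and $d'_A\neq d'_U$. Then $A/U_1$ is free for $X'$. It is not free for $X$, as $d_A\leq p$. This contradicts Proposition \ref{prop:sec}, and the claim follows.

The group $E/U_1$ has order $p^3$ with $p$ odd, so the $p$-th power map induces a homomorphism $E/U\to U/U_1$. By the claim, the lines in its kernel are those with $d'_A=d'_U$. Thus either one line or every line has this property. So $E/U$ is trivial or full for $X'$, hence also for $X$.

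Suppose that it is full. Then $d_E=p$, and any line $A$ lies in $\cF$. As above, $A_1:=A^\flat U_1$ has index $p$ in $A$. It is normal in $E$, and $d'_{A_1}=d'_A/p=d'_E/p^2$. Since $E/U_1$ has exponent $p$, the quotient $E/A_1$ is a section. It is free for $X'$ but not for $X$, a contradiction.
\end{proof}

\begin{lem}\label{lem:B}
Each $U\in\cF\setminus\cF'$ lies in a unique $H\in\cM$, and $N_Q(H)/H$ is cyclic.
\end{lem}

\begin{proof}
If $H\in\cM$, a section $E/H$ of $Q$ is free or has empty shape for $X$. By Lemma \ref{lem:A}, there is no such section when $H\notin\cF'$. As $p$ is odd, $N_Q(H)/H$ is then cyclic.

Let $U$ be a counterexample to uniqueness of maximal order. Then distinct members of $\cM$ containing $U$ meet in $U$. Put $W:=N_Q(U)/U$. The subgroups $W_H:=N_H(U)/U$, for $U\subset H\in\cM$, are non-trivial and meet pairwise trivially. They are permuted by $W$.

Two of them normalize each other. This is clear if all are normal. Otherwise, take a non-normal $W_H$ and its conjugate by an element of $N_W(N_W(W_H))\setminus N_W(W_H)$. The two subgroups commute, so there is a section $E/U$ with a line in each of them. It is trivial by Lemma \ref{lem:A}, and two of its lines lie in $\cF$. Hence $E\in\cF$. A member of $\cM$ containing $E$ then meets two distinct members of $\cM$ in more than $U$, which is impossible.
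\end{proof}

Put $\cM[U]:=\{H\in\cM\mid H^\flat=U\}$, and define $\cM'[U]$ in the same way.

\begin{lem}\label{lem:C}
Let $H\in\cM\setminus\cF'$, $U:=H^\flat$ and $W:=N_Q(U)/U$. Then $N_Q(H)=N_Q(U)$, and one of the following holds.
\begin{itemize}
\item[($\alpha$)] $W$ is cyclic, $\cM[U]=\{H\}$ and $\cM'[U]=\{U\}$.
\item[($\beta$)] The elements of order dividing $p$ in $W$ form a section $E/U$, with non-empty shapes $S\neq S'$ of equal size. Every $p$-element of $G$ normalizing $E$ and $U$ centralizes $E/U$. Intersection with $E$ gives bijections $\cM[U]\to S\setminus S'$ and $\cM'[U]\to S'\setminus S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A/U$ be the subgroup of order $p$ in $H/U$. Since $A\in\cF\setminus\cF'$, Lemma \ref{lem:B} shows that $W_0:=N_Q(H)/U$ equals $N_W(A/U)$, and that it is metacyclic. As $p$ is odd, $W_0$ is regular (\cite[III.10]{Hup}). Hence its elements of order dividing $p$ form a subgroup $E/U$, of order $p$ or $p^2$.

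Suppose that the order is $p^2$. Since $H/U$ is cyclic, Lemma \ref{lem:B} gives $E\notin\cF$. So $E/U$ has a shape $S\ni A$ for $X$. It is not free for $X'$, and $d'_A\neq d'_U$, so it has a shape $S'\not\ni A$. Some subgroup of index $p$ in $E$ lies in $\cF'$. It meets $A$ inside $A^\flat=U$, hence contains $U$. Thus $S'\neq\emptyset$, and $\#S=\#S'$ by Proposition \ref{prop:sec}. An automorphism of $E/U$ of order $p$ has two orbits on the lines, of lengths $1$ and $p$. So it cannot preserve both $S$ and $S'$. This proves the assertion on $p$-elements.

In both cases $N_W(W_0)$ normalizes $A/U$. Hence $W_0$ is its own normalizer, and $W_0=W$.

If $E=A$, then $W$ is cyclic, and every subgroup of $Q$ properly containing $U$ contains $A$. This gives ($\alpha$).

Let $E\neq A$. If $H_1\in\cM[U]$, then $H_1/U$ is cyclic, and it is non-trivial because $S\neq\emptyset$. So $H_1\cap E\in S\setminus S'$. Conversely, a line $A_1\in S\setminus S'$ lies in a unique $H_1\in\cM$, and $H_1^\flat\supset U$. If this inclusion were strict, $H_1^\flat$ would contain a line of $S'$. Then $E\subset H_1$, which is false. The same argument applies to $\cM'[U]$.
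\end{proof}

\begin{lem}\label{lem:D}
If a $p'$-element $s$ normalizes $A\in\cF\setminus\cF'$, then it acts on $A/A^\flat$ as $\pm1$.
\end{lem}

\begin{proof}
Put $D:=A\langle s\rangle$. In $a_p(D)$ we have $e(X)=0$, and Lemma \ref{lem:cyc} gives $e(X')=(1-[\Z_p(\lambda)])(1-[A/A^\flat])$. By \eqref{eq:crit}, the latter element comes from $\sB(D)$. Take the Brauer quotient at $A$, followed by $\tr(s\mid-)$. This additive map sends a $D$-set to its number of fixed points, and it sends $e(X')$ to $1-\lambda(s)$. So the root of unity $\lambda(s)$ is an integer.
\end{proof}

\begin{lem}\label{lem:E}
In case \textup{($\beta$)}, assume $\#\cM\geq2$ and $\#\cM'\geq2$. If a $p'$-element $s\in N_G(Q)\cap N_G(U)$ fixes a line $A\in S\setminus S'$, then $s$ acts on $E/U$ as a scalar.
\end{lem}

\begin{proof}
Otherwise $s$ fixes exactly one other line $A'$, and $A'\in S'\setminus S$ by Proposition \ref{prop:sec} (ii). Let $H\in\cM[U]$ and $H'\in\cM'[U]$ correspond to $A$ and $A'$. Both have normalizer $N:=N_Q(U)$ in $Q$. If $N\neq Q$, then $N$ contains further conjugates of $H$ and of $H'$, under $N_Q(N)$. So we may replace $Q$ by $N$ and keep $\#\cM,\#\cM'\geq2$.

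Now $s$ acts on the cyclic groups $Q/H\supset E/A$ and $Q/H'\supset E/A'$ by distinct roots of unity $\lambda,\lambda'\in\Z_p^\times$. Take characters $\chi,\chi'\in H^2(Q,\Z)$ with kernels $H$ and $H'$. For $K\in\cM\setminus\{H\}$, both $K\cap H$ and $K\cap H'$ lie in $\cF\cap\cF'$, the former by Lemma \ref{lem:B}. So both equal $K\cap U$. Hence $\chi|_K$ and $\chi'|_K$ generate the same group.

Let $\mathfrak a$ be the image of $\bigoplus_{K\in\cM\setminus\{H\}}\ul{\Z[Q/K]}\to\ul\Z$. By the above, multiplication by $\chi$ and by $\chi'$ map $\mathfrak a$ onto the same subfunctor of $H^2(-,\Z)$. The values of $\mathfrak a$ are cyclic, so the two maps have the same kernel. The quotient of $\mathfrak a$ by this kernel is $\Sigma:=\Ker(M_{Q/H}\to M_X)$. Comparing the two maps gives an automorphism $\theta$ of $\Sigma$ with $s\theta s^{-1}=(\lambda/\lambda')^{\pm1}\theta$. It follows that $\tr(s\mid\cE^3_Q(\Sigma))=0$.

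Consider the exact sequence
\[
0\to\cE^3_Q(M_X)\to\cE^3_Q(M_{Q/H})\to\cE^3_Q(\Sigma)\to\cE^4_Q(M_X)\to0.
\]
The second term is $\langle\chi\rangle$, and the first is a proper subgroup because $\cM\neq\{H\}$. Therefore $\tr(s\mid\cE^4_Q(M_X))=-m\lambda^{-1}$ with an integer $m>0$. Likewise $\tr(s\mid\cE^4_Q(M_{X'}))=-m'\lambda'^{-1}$ with $m'>0$. The two traces agree by \eqref{eq:sim}. So $\lambda=\lambda'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:nec}
If $T_{\bK/k}\sim T_{\bK'/k}$, then $X$ and $X'$ are matched at $Q$.
\end{prop}

\begin{proof}
Suppose that $\cM[U]\cup\cM'[U]$ is non-empty. If it has a member other than $U$, then Lemma \ref{lem:C} applies, possibly with $X$ and $X'$ interchanged. Otherwise we may assume $U\in\cM$. Any member of $\cM'$ containing $U$ then lies in $\cM'[U]$, so $\cM[U]=\cM'[U]=\{U\}$. In all cases $\#\cM[U]=\#\cM'[U]$, and hence $\#\cM=\#\cM'$.

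The sets $\cM[U]$ and $\cM'[U]$ are isomorphic under $N_G(Q)\cap N_G(U)$. This is clear if they are singletons. If not, we are in case ($\beta$) with $\#\cM\geq2$. By Lemmas \ref{lem:C} and \ref{lem:E}, all points of both sets then have the same stabilizer, namely the subgroup acting on $E/U$ by scalars.

We thus obtain an $N_G(Q)$-equivariant bijection $H\mapsto H'$ with $H^\flat=H'^\flat$. For $H_1\neq H_2$, Lemma \ref{lem:B} gives $H_1\cap H_2=H_1^\flat\cap H_2^\flat=H_1'\cap H_2'$. This is (M1).

Let $H\neq H'$. The quotients in (M2) are cyclic by Lemmas \ref{lem:B} and \ref{lem:C}. The action of a $p'$-element on a cyclic $p$-group is determined by its action on the subgroup of order $p$. In case ($\alpha$), Lemma \ref{lem:D} therefore shows that it acts on $W$ as $\pm1$, which gives (M2) and (M3). In case ($\beta$), the subgroups of order $p$ in $N_Q(H)/H$ and $N_Q(H')/H'$ are the images of $(H'\cap E)/U$ and $(H\cap E)/U$. So (M2) follows from Lemma \ref{lem:D}, and (M3) from Lemma \ref{lem:E}.
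\end{proof}

\section{Comparison of cyclic covers}\label{sect:cov}

We no longer assume $T_{\bK/k}\sim T_{\bK'/k}$. Let $p$ be odd, and let $D\subset G$ be $p$-hypoelementary with $p$-Sylow subgroup $Q$. Assume that $X$ and $X'$ are matched at $Q$. Let $Y_0$ be the $D$-set of those $H\in\cM_X(Q)$ with $H\neq H'$. For $H\in Y_0$, Lemma \ref{lem:cyc} applies to $D_H:=N_D(H)=N_D(H')$ and to
\[
Z_H:=N_Q(H)/H,\qquad Z'_H:=N_Q(H)/H'.
\]
By (M2), the characters $\lambda_H$ and $\lambda'_H$ can be taken with values in $\{\pm1\}$.

\begin{prop}\label{prop:cov}
In $a_p(D)$, we have
\[
e(X)-e(X')=\sum_{H\in D\backslash Y_0}\Ind_{D_H}^D\bigl(e(Z_H)-e(Z'_H)\bigr).
\]
\end{prop}

\begin{proof}
In $a_p(D)$, the class $e(X)$ depends only on $\cM_X(Q)$. This settles the case $\#\cM_X(Q)=1$. So assume $\#\cM_X(Q)\geq2$. Then $\lambda_H=\lambda'_H$ by (M3). All lattices below have $p$-adic coefficients.

\textbf{Step 1. Two extension classes.}
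Let $Y$ be the disjoint union of $Y_0$ and the sets $D/H$ for $H\in\cM_X(Q)\setminus Y_0$. For $x=H\in Y_0$, put $H_x:=H$ and $H'_x:=H'$. For the other $x\in Y$, put $H_x=H'_x:=Q_x$ and $\lambda_x:=1$, and let $Z_x$ and $Z'_x$ be points. By (M1),
\begin{equation}\label{eq:int}
H_x\cap H_y=H'_x\cap H'_y\quad\text{for }x\neq y.
\end{equation}
We may replace $X$ by $\coprod_{x\in D\backslash Y}D\times_{D_x}Z_x$, and similarly for $X'$. Inducing the sequences \eqref{eq:circ} and adding them, we get exact sequences
\begin{gather*}
0\to R\to R_1\to\Z_p[X]\to\Z_p[Y]\to0,\\
0\to R\to R'_1\to\Z_p[X']\to\Z_p[Y]\to0.
\end{gather*}
Here $R=\bigoplus_{x\in Y}R_x$ with $R_x=\Z_p(\lambda_x)$, and $R_1$ and $R'_1$ are invertible. Let $\chi,\chi'\in\Ext^2_D(\Z_p[Y],R)$ be their classes.

By Shapiro's lemma, an element of this Ext group is determined by its matrix, whose $(x,y)$-entry lies in $H^2(Q_x\cap Q_y,R_x)$. The matrices of $\chi$ and $\chi'$ are diagonal. Their diagonal entries $\chi_x$ and $\chi'_x$ are characters of $Q_x$ with kernels $H_x$ and $H'_x$. Put $I:=I_Y$. The restriction $\chi|_I$ is the class of $0\to R\to R_1\to I_X\to I\to0$, and similarly for $\chi'|_I$.

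\textbf{Step 2. The classes become isomorphic.}
We show that $\chi|_I$ and $\chi'|_I$ lie in one orbit of $\Aut(I)\times\Aut(R)$ over some finite unramified extension $\cO$ of $\Z_p$.

Let $x\neq y$. By \eqref{eq:int}, the character $\chi'_x-\chi_x$ vanishes on $\Ker\chi_x\cap\Ker\chi_y$. Hence
\[
\chi'_x-\chi_x=\alpha_{xy}\chi_x+\beta_{xy}\chi_y\quad\text{on }Q_x\cap Q_y,
\]
with $\alpha_{xy}\in\Z_p$ and $\beta_{xy}\in\Hom(R_y,R_x)$. We may take these coefficients to be $D$-equivariant. To do so, choose them for one pair in each orbit, average over the group $(D_x\cap D_y)/(Q_x\cap Q_y)$ of order prime to $p$, and transport by $D$.

For $t\in\cO$, put $\psi:=\chi+t(\chi'-\chi)$. Define endomorphisms $w$ of $R\otimes\cO$ and $f$ of $\cO[Y]$ by $w_{xx}=f_{xx}=1$ and
\[
w_{xy}:=\frac{t\beta_{xy}}{1+t\alpha_{yx}},\qquad f_{xy}:=t(w_{xy}\beta_{yx}-\alpha_{xy})\qquad(x\neq y).
\]
Let $c_x$ be the coefficients of the $D$-invariant linear form $\varepsilon\circ f^{-1}$. At $t=0$ we have $w=1$, $f=1$ and $c_x=1$. So, if the residue of $t$ avoids the roots of a certain non-zero polynomial over $\F_p$, then $w$ and $f$ are well-defined automorphisms and all $c_x$ are units.

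On $Q_x\cap Q_y$ we have $\psi_y=(1+t\alpha_{yx})\chi_y+t\beta_{yx}\chi_x$. Therefore
\[
w_{xy}\psi_y-f_{xy}\chi_x=t\beta_{xy}\chi_y+t\alpha_{xy}\chi_x=\psi_x-\chi_x.
\]
The two outer expressions also agree for $x=y$. Since $\psi$ and $\chi$ are diagonal, this says that $w\circ\psi-\chi\circ f=(\psi-\chi)\circ J$, where $J$ is the endomorphism of $\cO[Y]$ with all entries $1$. Note that $J$ vanishes on $I$.

Let $c$ be the diagonal matrix $(c_x)$, acting on $R\otimes\cO$ and on $\cO[Y]$. It commutes with $\chi$. Also $\varepsilon\circ cf=\varepsilon$, so $cf$ restricts to an automorphism of $I\otimes\cO$. We obtain
\[
cw\circ\psi|_I=\chi|_I\circ(cf)|_I.
\]
Thus $\psi|_I$ lies in the orbit of $\chi|_I$. By symmetry, it lies in the orbit of $\chi'|_I$ if the residue of $1-t$ avoids another finite set. For $\cO$ large enough, some $t$ satisfies both conditions.

\textbf{Step 3. Conclusion.}
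By Step 2, the complexes $[R_1\to I_X]$ and $[R'_1\to I_{X'}]$ are isomorphic to one object $\mathcal K$ of the derived category of $\cO[D]$-modules. Let $V$ be the homotopy fiber product of $I_X$ and $I_{X'}$ over $\mathcal K$. There are distinguished triangles $R'_1\to V\to I_X$ and $R_1\to V\to I_{X'}$. So $V$ is a lattice, and the triangles are short exact sequences. By \eqref{eq:rho},
\[
\rho(I_X)-[R_1]=\rho(I_{X'})-[R'_1]
\]
over $\cO$. The same holds in $a_p(D)$, since this group is torsion-free, and extension followed by restriction of scalars is multiplication by $[\cO:\Z_p]$. Hence
\[
e(X)-e(X')=([R_1]-[X])-([R'_1]-[X']).
\]
By Lemma \ref{lem:cyc} (i), this is the asserted formula.
\end{proof}

\section{Proof of Theorem \ref{mth1}}\label{sect:pf1}

\begin{prop}\label{prop:suf}
Let $p$ be odd. If $X$ and $X'$ are matched at every $p$-subgroup of $G$, then $\delta:=e_p(X)-e_p(X')$ lies in $b(G)$.
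\end{prop}

\begin{proof}
Let $Q$ be a $p$-subgroup. Suppose first that $\cM_X(Q)=\{H\}$ and $\cM_{X'}(Q)=\{H'\}$ with $H\neq H'$. Let $\lambda_Q$ and $\lambda'_Q$ be the characters by which $N_G(Q)$ acts on the subgroups of order $p$ in $Q/H$ and $Q/H'$. Take the trivial character if the quotient is trivial. By (M2), they have values in $\{\pm1\}$. For all other $Q$, put $\lambda_Q=\lambda'_Q=1$.

For a subgroup $D$ with $p$-Sylow subgroup $Q$, define
\[
\phi(D):=\#(\Delta_{\lambda'_Q})^{N_D(Q)}-\#(\Delta_{\lambda_Q})^{N_D(Q)}\in\{0,\pm2\}.
\]
This vanishes if $D$ is $p$-nilpotent.

\textbf{Step 1. The $p$-hypoelementary subgroups.}
Let $D$ be one of them. By Proposition \ref{prop:cov}, the image of $\delta$ in $a_p(D)$ comes from
\[
\omega_D:=\sum_H\Ind_{D_H}^D\bigl(\eta(Z_H)-\eta(Z'_H)\bigr)\in\sB(D).
\]
By Lemma \ref{lem:cyc} (ii), the mark of $\omega_D$ at $D$ is $\phi(D)$. Here we use (M3) when $\#\cM_X(Q)\geq2$. The map $\sB(D)\to a_p(D)$ is injective by Proposition \ref{prop:dc} (ii), so the $\omega_D$ are compatible with restriction. Hence $\omega_D$ has marks $\phi$ at all subgroups of $D$.

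\textbf{Step 2. Gluing.}
We find $\omega\in\sB(G)$ with marks $\phi$ at all subgroups that are $p$-nilpotent, $p$-hypoelementary or hyperelementary.

Let $q\neq p$, and let $D_1/D$ be a $q$-group. The Frattini argument gives $N_{D_1}(Q)/N_D(Q)\cong D_1/D$. So the $q$-congruence for $\phi$ is one for $[\Delta_{\lambda'_Q}]-[\Delta_{\lambda_Q}]$, and therefore holds.

The function $D\mapsto\phi(O^p(D))$ satisfies the $p$-congruences, because it is constant on the groups occurring in each of them. It remains to check $\phi(D)=\phi(O^p(D))$ for the listed subgroups. If $D$ is $p$-nilpotent, both sides vanish. If $D$ is $p$-hypoelementary, they are congruent modulo $p$ by Step 1, and hence equal. If $D$ is hyperelementary and not $p$-nilpotent, then $Q$ is cyclic, normal and not central, so $D=O^p(D)$. Thus $\omega$ exists by the remark after Proposition \ref{prop:dc}.

\textbf{Step 3. The equality $\delta=\omega$ in $a(G)$.}
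It holds in $a_p(G)$ by Step 1 and Proposition \ref{prop:dc} (iii). For $\ell\neq p$, both sides vanish in $a_\ell(G)$, since $\ell$-hypoelementary groups are $p$-nilpotent. By Lemma \ref{lem:glob} (i), it remains to restrict to a hyperelementary subgroup $D$.

Suppose that $D$ is $p$-nilpotent. Then $\omega|_D=0$, and $\delta|_D$ is inflated from $\delta|_Q$. The latter vanishes in every $a_\ell(Q)$ and over $\Z[1/p]$. So it is zero by Lemma \ref{lem:glob} (ii).

Otherwise $Q$ is cyclic and normal in $D$. Write $\cM_X(Q)=\{H\}$ and $\cM_{X'}(Q)=\{H'\}$. If $H=H'$, then $\delta|_D$ and $\omega|_D$ vanish. If $H\neq H'$, Lemma \ref{lem:cyc} (ii) shows that $\delta|_D$ is the image of $\eta(Q/H)-\eta(Q/H')$, and that this element has marks $\phi$ at all subgroups of $D$. Hence $\delta|_D=\omega|_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
If $T_{\bK/k}\sim T_{\bK'/k}$, then (i) holds by Proposition \ref{prop:nec}. Under (i), Proposition \ref{prop:suf} gives
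\[
e(X)-e(X')\equiv e_2(X)-e_2(X')\pmod{b(G)}.
\]
By \eqref{eq:crit}, the relation $T_{\bK/k}\sim T_{\bK'/k}$ is then equivalent to (ii). Finally, $M_{X,2}=0$ if $d_k(\bK)$ is odd, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{mth2} and Corollary \ref{cor:ret}}\label{sect:pf2}

Put $P:=G_2$ and $\delta:=e_2(X)-e_2(X')$. The condition $\delta|_P\in b(P)$ says that the two tori are stably birational over $L^{(2)}$. It is necessary for (ii).

\begin{prop}\label{prop:two}
Assume $\delta|_P\in b(P)$. If $X'$ is a point or $P$ is dihedral, then $\delta\in b(G)$.
\end{prop}

\begin{proof}
For each $2$-subgroup $Q$, the element $\delta|_Q$ comes from a unique $\omega_Q\in\sB(Q)$. For a subgroup $D$ with $2$-Sylow subgroup $Q$, let $\phi_0(D)$ be the mark of $\omega_Q$ at $Q$. The $q$-congruences for $\phi_0$ are clear for odd $q$. The $2$-congruence for $D\subset D_1$ is that of $\omega_{Q_1}$ for $Q_1\cap D\subset Q_1$, where $Q_1$ is a $2$-Sylow subgroup of $D_1$. So $\phi_0$ is the mark function of some $\omega_0\in\sB(G)$.

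Suppose that $\delta|_D$ is inflated from an element $\bar\delta\in a(D/N)$, where $D/N$ is a $2$-group. We claim that $\delta|_D=\omega_0|_D$. Taking $(Q\cap N)$-invariants in $\delta|_Q$ shows that $\bar\delta$ comes from some $\bar\omega\in\sB(D/N)$. By uniqueness, $\bar\omega$ inflates to $\omega_Q$. It then inflates to $\omega_0|_D$, because a subgroup of $D$ has the same image in $D/N$ as its $2$-Sylow subgroups. This proves the claim.

The claim applies to all $2$-nilpotent subgroups. These include the hyperelementary subgroups, and the $\ell$-hypoelementary ones for odd $\ell$. It remains to examine $D=Q\rtimes\langle s\rangle$ with $s$ of odd order.

\textbf{Case 1. $X'$ is a point.}
Then $\cM_X(Q)$ is as in Proposition \ref{prop:hko}. The element $s$ acts trivially on $Q/Q_0$. Indeed, $\Aut(Q/Q_0)$ is a $2$-group unless $Q/Q_0\cong C_2^2$, and in that case $s$ preserves a pair of subgroups of order $2$. So $\delta|_D$ is inflated from $D/Q_0\langle s\rangle$. By Proposition \ref{prop:dc} (iii) and Lemma \ref{lem:glob} (i), we get $\delta=\omega_0$.

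\textbf{Case 2. $P$ is dihedral.}
Then $D$ is $2$-nilpotent unless $Q\cong C_2^2$ and $D/\langle s^3\rangle$ is the alternating group $\mathrm{Alt}_4$. In this case, the subgroups of $Q$ with a fixed point in $X$ are either $\{1\}$ alone, or all proper subgroups, or all subgroups. If $X$ and $X'$ give the same possibility, then $\delta|_D=0$. Otherwise they give the first two, by Proposition \ref{prop:hko}. Then $\pm\delta|_D$ is inflated from $e(M)-e(2M)$, where $M:=M_{\mathrm{Alt}_4/C_3}$.

For $M/2M$ we can take $I=\{(m_j)\in\Z^4\mid\sum m_j\in2\Z\}$. The six sums of two distinct basis vectors define a surjection $\Z[\mathrm{Alt}_4/C_2]\to I$. Its kernel is $I_{\mathrm{Alt}_4/Q}$, which is invertible over $\Z_2$. By \eqref{eq:add}, we have in $a_2(\mathrm{Alt}_4)$
\[
e(M)-e(2M)=1-[\mathrm{Alt}_4/C_3]+[\mathrm{Alt}_4/C_2]-[\mathrm{Alt}_4/Q].
\]
The marks of the right-hand side are $-2$ at $Q$, $1$ at $\mathrm{Alt}_4$, and $0$ elsewhere.

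For any subgroup $D$, put $\phi(D):=-\phi_0(D)/2$ if its $2$-Sylow subgroup $Q$ is a four-group on which $N_D(Q)$ acts non-trivially. Put $\phi(D):=\phi_0(D)$ otherwise. The computation above shows that $\phi$ has integer values. It also shows that, for $2$-hypoelementary $D$, the image of $\delta$ in $a_2(D)$ comes from an element of $\sB(D)$ with marks $\phi$.

For odd $q$, the Frattini argument shows that the terms of a $q$-congruence for $\phi$ are either all equal, or are $\phi_0(D)$ and $-\phi_0(D)/2$ in the proportion $1:2$. So these congruences hold. For $q=2$, use the function equal to $\phi_0(D)$ for $2$-nilpotent $D$, and to $\phi(O^2(D))$ for the other $D$. It satisfies the $2$-congruences, and it agrees with $\phi$ on $2$-nilpotent and $2$-hypoelementary subgroups. So some $\omega\in\sB(G)$ has marks $\phi$ at these subgroups. As in Case 1, we get $\delta=\omega$.
\end{proof}

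\begin{proof}[Proof of Theorem \ref{mth2}]
(a): If $T_{\bK/k}$ is retract rational over $L^{(2)}$, then $e_2(X)\in b(G)$ by Propositions \ref{prop:hko} and \ref{prop:two}. The converse follows by restriction to $P$. Applying this to $X$ and to $X'$ gives (a).

(b): By Proposition \ref{prop:two}, we may assume $G=P$. Write $M(i;u,v)$ for the functor of a set of that type. Call a functor $M$ \emph{negligible} if $\pd M\leq3$ and $e(M)\in b(P)$. The functors of stably rational tori are negligible. By \eqref{eq:add}, so are extensions of negligible functors, and kernels of surjections between them.

\textbf{The moves preserve the class.}
For (D3), consider the surjections
\[
M(n;u,-1)\to M(n;n-1,-1),\qquad M(n-1;u,n-1)\to M(n-1;n-1,n-1).
\]
Their targets are negligible. Their kernels are the same functor, with value $\F_2$ on the conjugates of $A_m$ for $u<m<n$. So \eqref{eq:add} applies.

For (D1) and (D2), we may assume $i=0$ by inflation. Let $M$ be the functor of the left-hand type. That of the right-hand type is isomorphic to $2M$. So it suffices to show that $M/2M$ is negligible.

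Put $M_0:=M(0;0,0)$. Then $2M_0\cong M(1;1,1)$, or $2M_0=0$ if $n=1$. Both $M_0$ and $2M_0$ are negligible, so $\pd M_0/2M_0\leq4$. Moreover, $\cE^4_H(M_0/2M_0)=0$ for every subgroup $H$. For cyclic $H$, this follows from \eqref{eq:ext}. Any other $H$ is generated by reflections, so $\cE^3_H(2M_0)=0$, and the long exact sequence applies. Hence $\pd M_0/2M_0\leq3$, and $M_0/2M_0$ is negligible by \eqref{eq:add}.

The kernel of $M/2M\to M_0/2M_0$ is a sum of functors with value $\F_2$ on the conjugates of one subgroup $\langle r\rangle$, where $r$ is a reflection, and value $0$ elsewhere. Such a functor is induced from the kernel of $M_{V/\Gamma_1}\to M_{V/\Gamma_1\sqcup V/\langle r\rangle}$, where $V:=\langle\Gamma_1,r\rangle$. So it is negligible, and hence so is $M/2M$.

\textbf{There are no other equivalences.}
Let $X$ have type $(i;u,v)$. Then $d_{\Gamma_m}=2^{\max(m-i,0)}$. For $m<n$, we have $d_{A_m}=d_{\Gamma_m}$ if $m\leq u$ or $u=i$, and $d_{A_m}=2d_{\Gamma_m}$ otherwise. Also $d_P=2\min(d_{\Gamma_n},d_{A_{n-1}},d_{B_{n-1}})$.

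Let $\Theta_A$ be the set of $m\in[0,n-2]$ for which $A_{m+1}/\Gamma_m$ is steep. It is empty if $u=i$, and equals $(\{u\}\cup[i,\infty))\cap[0,n-2]$ otherwise. Define $\Theta_B$ in the same way. The section $P/\Gamma_{n-1}$ is steep if and only if $u,v<i<n$ or the type is $(n;n-1,n-1)$. By Lemma \ref{lem:steep}, these data are stable birational invariants.

Suppose that $P/\Gamma_{n-1}$ is steep. By (D1), we may exclude the case $u=v=i-1\geq0$. Then $i$ is the least non-negative integer with $[i,n-2]\subset\Theta_A\cap\Theta_B$, and $u$ and $v$ are determined as well.

Suppose that it is not steep. If $\Theta_A=\Theta_B=\emptyset$, then up to mirror image the type is $(i;i,i)$, $(n-1;-1,n-1)$, $(n;-1,-1)$ or $(n;n-1,-1)$. These give retract rational tori, which are excluded. Otherwise, up to mirror image, (D2) and (D3) bring the type to one of the forms
\[
(i;u,i)\ \text{with }0\leq u<i\leq n-2,\qquad(n;u,v)\ \text{with }0\leq u\leq n-2.
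\]
In the first form, $u$ and $i$ are the two smallest elements of $\Theta_A$. In the second, $\Theta_A=\{u\}$, and $\Theta_B$ determines $v$, except that it does not separate $v=-1$ from $v=n-1$.

To separate these two, put $M_1:=M(n;u,-1)$, $M_2:=M(n;u,n-1)$ and $\Sigma:=\Ker(M_1\to M_2)$. Then $\Sigma$ is also the kernel of the surjection $M(n;-1,-1)\to M(n;-1,n-1)$ of negligible functors. Hence $\pd\Sigma\leq3$ and $\#\cE^3_P(\Sigma)=2$. Since $\Gamma_n$ and $A_u$ generate $P$, we have $\cE^3_P(M_1)=0$. It follows that $\#\cE^4_P(M_2)=2\,\#\cE^4_P(M_1)$. So the two tori are not stably birational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ret}]
Condition (ii) of Theorem \ref{mth1} holds by Theorem \ref{mth2} (a). The condition in the corollary says that $X$ and $X'$ are matched at $G_p$ for each odd $p$. We must deduce that they are matched at every $p$-subgroup $Q$. This is clear if $H_p=H'_p$, since then $\cF_p(X)=\cF_p(X')$.

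Otherwise write $\cM_X(Q)=\{H_Q\}$, where $Q/H_Q$ is cyclic. By symmetry, it suffices to show that, if $H_Q\neq Q$, then $N_G(Q)$ acts by $\pm1$ on the subgroup of order $p$ in $Q/H_Q$. We use descending induction on $\#Q$. The assertion holds for Sylow subgroups by assumption. For any other $Q$, let $Q_1\supsetneq Q$ be a $p$-Sylow subgroup of $N_G(Q)$. It lies in the kernel of the action. By the Frattini argument, every scalar that occurs is induced by an element normalizing $Q_1$. Since $Q/H_Q$ embeds in $Q_1/H_{Q_1}$, that scalar is $\pm1$.
\end{proof}

\end{document}
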